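\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\volsel}{\textsc{Volume Selection}}
\newcommand{\HSS}{\textup{\textsc{VolSel}}}
\newcommand{\bbox}{\textup{\textsc{box}}}
\newcommand{\vol}{\textup{\textsc{vol}}}
\newcommand{\Best}{\textup{\textsc{Best}}}
\newcommand{\unio}{\mathcal{U}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\title{Simpler Proofs for Volume Selection with Anchored Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-parallel boxes in the positive orthant of $\RR^d$, each with a corner at the origin, we wish to find $k$ of them whose union has the largest volume. Bringmann, Cabello, and Emmerich proved three theorems about this problem. We give a short, self-contained proof of each:
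\begin{itemize}
\item NP-hardness in 3 dimensions follows directly from \textsc{Clique}, with no planar graphs and no grid drawings.
\item Running time $n^{O(\sqrt k)}$ in 3 dimensions is achieved by a plain recursion on sets of points, with no triangulations and no polygonal domains.
\item An efficient polynomial-time approximation scheme in every constant dimension follows from one averaging inequality.
\end{itemize}
The reduction also shows that the exponent $\sqrt k$ is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

A point $p\in\RR^d_{>0}$ spans the \emph{anchored box} $\bbox(p)$, which has the origin and $p$ as opposite corners. In \volsel\ we receive a set $P$ of $n$ such points and an integer $k\le n$. The task is to find the value
\[
\HSS(P,k):=\max_{S\subseteq P,\ |S|=k}\vol\Big(\bigcup_{p\in S}\bbox(p)\Big)
\]
and a set attaining it.

\paragraph*{Motivation}
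In multicriteria optimization this task goes by the name of \emph{hypervolume subset selection}, and it is used to summarize a Pareto front by few points~\cite{GFP}. The planar case takes polynomial time~\cite{BFK,KFP}. For higher dimensions, Bringmann, Cabello, and Emmerich~\cite{BCE} proved NP-hardness for $d=3$, gave an $n^{O(\sqrt k)}$ algorithm for $d=3$, and gave an efficient polynomial-time approximation scheme (EPTAS) for constant $d$. We reprove all three theorems without using any of their lemmas.

\subsection{Further Related Work}

\paragraph*{Hardness}
The reduction in~\cite{BCE} draws a planar graph of maximum degree 3 in a grid. It reroutes the drawing to obtain an induced subgraph of the triangular grid with prescribed path parities, and then encodes this subgraph by two layers of boxes. Emmerich~\cite{E26} recently adapted the same construction to the integral $R_2$ indicator.

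Our intermediate problem is a special case of \textsc{Grid Tiling with $\le$}, due to Marx and Sidiropoulos~\cite{MS}. Enforcing its inequalities by small displacements of grid points is the standard method for independent sets of unit disks~\cite[Chapter~14]{Cygan}. Emmerich, Pereverdieva, and Deutz~\cite{EPD} prove hardness of Solow--Polasky diversity selection using interactions that decay exponentially with distance, so that one close pair outweighs all distant pairs. We use the same effect.

\paragraph*{Algorithms}
Guessing a separator of the unknown optimum is the idea behind the exact algorithm of~\cite{BCE}, and of earlier algorithms of Marx and Pilipczuk~\cite{MP}. Our two geometric lemmas are known in substance, and we include their proofs. The first is the linear bound on the number of local bounds of a search region in three objectives~\cite{DK}. The second gives a \emph{planar support}, a tool familiar from local search for coverage problems~\cite{CDRS}. Its construction is in the spirit of Schnyder's work on three-dimensional orders~\cite{Sch}.

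From the EPTAS of~\cite{BCE} we retain the outline: round the points, shift an exponential grid following Hochbaum and Maass~\cite{HM}, solve each cell exhaustively, and distribute the budget among the cells. Bhore, Chan, and Manurangsi~\cite{BCM} recently gave an EPTAS for volume selection with fat convex objects, using shifted quadtrees.

\subsection{Our Results}

Each of our proofs rests on one observation.

For hardness (Section~\ref{sec:hard}), we use only boxes of volume 1. The overlap of two such boxes is an exponential function of their distance in logarithmic coordinates. Maximizing the volume thus amounts to keeping points far apart, and this encodes \textsc{Clique} directly. As a by-product we obtain the lower bound for $d=3$ asked for in the conclusions of~\cite{BCE}.

For the exact algorithm (Section~\ref{sec:exact}), we guess a separator together with a 2-coloring of the corners of the uncovered space. The coloring splits the remaining \emph{points} into two exactly independent subproblems. This replaces the canonical triangulations, the compliant domains, and the three interleaved value functions of~\cite{BCE}.

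For the EPTAS (Section~\ref{sec:ptas}), we credit a box only with volume inside the grid cell of its upper corner. The cells are then exactly independent. No thick boundaries are needed, no points are deleted, and no overlaps between cells have to be estimated.

The three proofs rely on two outside results: the NP-hardness of \textsc{Clique} and the planar separator theorem.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $x\le y$ for the coordinatewise order. In that case $y$ \emph{dominates} $x$. Boundaries do not affect volumes, so we take boxes to be half-open:
\[
\bbox(p):=\prod_{i=1}^d[0,p_i),\qquad \unio(S):=\bigcup_{p\in S}\bbox(p),\qquad \mu(S):=\vol(\unio(S)).
\]
We say that $p$ \DEF{covers} $x$ if $x\in\bbox(p)$, and that $S$ covers $x$ if $x\in\unio(S)$. Whatever covers $x$ also covers every $y$ with $0\le y\le x$. As $\mu$ is monotone, it suffices to optimize over sets of size at most $k$.

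The dimension $d$ is a constant. We can compute $\mu(S)$ in polynomial time by cutting space at all coordinates of $S$ and adding up the covered pieces. In Section~\ref{sec:hard} numbers are rationals written in binary. The algorithms count arithmetic operations. As in~\cite{BCE}, locating a number among the powers of a given base takes constant time.

\section{Hardness in 3 Dimensions}
\label{sec:hard}

The decision problem is the following.

\begin{quote}
\textsc{3d Volume Selection}\\
\emph{Input:} A finite set $P\subset\RR^3_{>0}$, an integer $k\ge1$, and a threshold $V>0$.\\
\emph{Question:} Do some $k$ points of $P$ cover volume at least $V$?
\end{quote}

We reduce from \textsc{Clique}~\cite{Karp}. Fix a simple graph $G$ on $[N]$ with at least one edge, and a target clique size $t\le N$. We first express cliques by inequalities on a grid, and then express the inequalities by boxes.

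\subsection{Square Grid}

Consider the cells $(i,j)\in[2t]^2$, where $i$ is the column, counted from the left, and $j$ is the row, counted from the bottom. A \DEF{label} of cell $(i,j)$ is a pair $(x,y)\in[N]^2$ such that
\[
x=y\ \text{ if } i\equiv j \pmod t,\qquad\qquad xy\in E(G)\ \text{ otherwise.}
\]
Put $s_i=1$ for $i\le t$ and $s_i=-1$ for $i>t$. The \DEF{signed form} of the label is $(a,b):=(s_jx,\,-s_iy)$. A choice of one label per cell is \DEF{monotone} if $a$ is non-decreasing from left to right in each row, and $b$ is non-decreasing from bottom to top in each column.

\begin{lemma}\label{lem:grid}
A monotone choice of labels exists if and only if $G$ has a clique of size $t$.
\end{lemma}
\begin{proof}
Given a clique $v_1,\dots,v_t$, put $v_{r+t}:=v_r$ and give cell $(i,j)$ the label $(v_j,v_i)$. Then $a$ is constant in each row and $b$ is constant in each column.

Conversely, take a monotone choice. For $r\in[t]$, walk around the square
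\[
(r,r)\to(r+t,r)\to(r+t,r+t)\to(r,r+t)\to(r,r),
\]
reading $x$ on its horizontal sides and $y$ on its vertical sides. At the four corners the two readings agree. The four sides go right with $a=x$, up with $b=y$, left with $a=-x$, and down with $b=-y$. So the value read never decreases. Since the walk is closed, this value is a constant $v_r$.

For $r<q\le t$, the cell $(r+t,q)$ lies on the bottom side of square $q$ and on the right side of square $r$. Its label is therefore $(v_q,v_r)$. As $r+t\not\equiv q\pmod t$, this pair is an edge of $G$.
\end{proof}

\subsection{The Point Set}

Let $k:=4t^2$ be the number of cells, and let $\lambda:=k^2$. To a vector $e\in\ZZ^3$ with $e_1+e_2+e_3=0$ we associate the point $p(e):=(\lambda^{e_1},\lambda^{e_2},\lambda^{e_3})$. Its box has volume 1. For two such vectors $e,f$,
\begin{equation}\label{eq:overlap}
\vol\big(\bbox(p(e))\cap\bbox(p(f))\big)=\lambda^{\sum_i\min\{e_i,f_i\}}=\lambda^{-\|e-f\|_1/2}=\lambda^{-\|e-f\|_\infty}.
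\end{equation}
The last step holds because, among three numbers with sum zero, the largest absolute value is the sum of the other two absolute values. In the rest of this section, \emph{distance} means $\|e-f\|_\infty$.

\begin{lemma}\label{lem:far}
Let $D$ be an integer, and consider $k$ distinct vectors in $\ZZ^3$, each with coordinate sum zero. Their points cover volume at least $k-\frac12\lambda^{1-D}$ if and only if all their pairwise distances are at least $D$.
\end{lemma}
\begin{proof}
The volume of a union is at least the sum of the volumes minus the sum of the pairwise overlaps. If all distances are at least $D$, then by~\eqref{eq:overlap} it is at least $k-\binom k2\lambda^{-D}\ge k-\frac12\lambda^{1-D}$. If some distance is at most $D-1$, then two of the boxes overlap in volume at least $\lambda^{1-D}$, so the union has volume at most $k-\lambda^{1-D}$.
\end{proof}

Put $M:=6N$. For each cell $(i,j)$ and each of its labels, with signed form $(a,b)$, take the vector
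\begin{equation}\label{eq:vector}
e:=M\cdot(3i-j,\ 3j-i,\ -2i-2j)+(a,\ b,\ -a-b).
\end{equation}
Its coordinates sum to zero. Let $P$ consist of the points $p(e)$ for all these vectors.

\subsection{The Reduction}

\begin{theorem}\label{thm:hard}
\textsc{3d Volume Selection} is NP-complete.
\end{theorem}
\begin{proof}
The problem is in NP because $\mu$ can be evaluated in polynomial time. For hardness we use $P$ and $k$ as above, with $V:=k-\frac12\lambda^{1-3M}$. There are at most $kN^2$ points and all exponents have absolute value $O(tN)$, so the instance can be written down in polynomial time.

Take two vectors of the form~\eqref{eq:vector}, from cells $(i,j)$ and $(i+u,j+w)$, with signed labels $(a,b)$ and $(a',b')$. Their difference is
\[
M\cdot(3u-w,\ 3w-u,\ -2u-2w)
\]
plus a perturbation whose coordinates have absolute values at most $2N$, $2N$, and $4N$. There are three cases.
\begin{itemize}
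\item \emph{Same cell.} The distance is at most $4N<3M$.
\item \emph{Adjacent cells.} If $(u,w)=(1,0)$, the first coordinate of the difference is $3M+a'-a\ge16N$, and the other two have absolute value at most $2M+4N=16N$. So the distance is at least $3M$ exactly when $a\le a'$. Symmetrically, for $(u,w)=(0,1)$ it is at least $3M$ exactly when $b\le b'$.
\item \emph{All other pairs.} Here $|u|+|w|\ge2$. If $uw\ge0$ then $|2u+2w|\ge4$, and if $uw<0$ then $|3u-w|\ge4$. So the distance is at least $4M-4N\ge3M$.
\end{itemize}
Hence $k$ of the vectors have all pairwise distances at least $3M$ if and only if there is one from each of the $k$ cells and their labels form a monotone choice. By Lemma~\ref{lem:far} with $D=3M$ and Lemma~\ref{lem:grid}, $(P,k,V)$ is a yes-instance if and only if $G$ has a clique of size $t$.
\end{proof}

Under the Exponential Time Hypothesis (ETH), \textsc{Clique} has no algorithm with running time $f(t)N^{o(t)}$ for any computable $f$~\cite{CHKX}. Our instance has $k=4t^2$ and bit length $N^{O(1)}$, which gives the following.

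\begin{corollary}\label{cor:eth}
Assuming ETH, \textsc{3d Volume Selection} cannot be solved in time $f(k)\cdot|I|^{o(\sqrt k)}$ for any computable $f$, where $|I|\ge n$ is the bit length of the input.
\end{corollary}

Our coordinates have polynomially many bits but exponential magnitude. The construction in~\cite{BCE} uses small numbers, so it also shows strong NP-hardness. That refinement is not part of the theorem stated there, and our reduction does not give it.

\section{Exact Algorithm in 3 Dimensions}
\label{sec:exact}

We need two facts about unions of anchored boxes in $\RR^3$. Both are proved by sweeping downwards. The \emph{height} of a point is its third coordinate, and its \emph{projection} consists of the first two. No general position is assumed.

\begin{lemma}\label{lem:corners}
For a finite set $F\subset\RR^3_{>0}$ we can compute in polynomial time a set of at most $2|F|+1$ points of $\RR^3_{\ge0}\setminus\unio(F)$, called the \DEF{corners} of $F$, such that every point of $\RR^3_{\ge0}\setminus\unio(F)$ dominates a corner.
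\end{lemma}
\begin{proof}
Order $F$ by non-increasing height. Let $Z_i$ be the part of $\RR^2_{\ge0}$ not covered by the projections of the first $i$ points. It is a finite union of quadrants, whose apexes are its minimal points. The only minimal point of $Z_0$ is the origin. Inserting $p$ replaces the quadrant with apex $w$ by those with apexes $(\max\{w_1,p_1\},w_2)$ and $(w_1,\max\{w_2,p_2\})$. So each new minimal point lies on one of the lines $x_1=p_1$ and $x_2=p_2$, and each of these lines contains at most one minimal point. Thus at most $2|F|+1$ points $w$ are minimal in some $Z_i$. For each of them, let the lowest uncovered point of $\RR^3_{\ge0}$ with projection $w$ be a corner.

Let $x$ be uncovered, and let $i$ be the number of points of $F$ of height greater than $x_3$. Then $(x_1,x_2)\in Z_i$, so it dominates a minimal point $w$ of $Z_i$. The point $(w_1,w_2,x_3)$ is uncovered, so $x$ dominates the corner with projection $w$.
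\end{proof}

\begin{lemma}\label{lem:support}
Let $S\subset\RR^3_{>0}$ be a finite set in which no point dominates another. There is a planar graph on $S$ such that, for every $x$, the points of $S$ covering $x$, if any, induce a connected subgraph.
\end{lemma}
\begin{proof}
Insert the points by non-increasing height. The \emph{staircase} is the list of inserted points with maximal projections. We order it from left to right, so first coordinates increase and second coordinates decrease. No earlier projection dominates that of a new point $p$. So $p$ enters the staircase, where it replaces a possibly empty block of consecutive points. Join $p$ to this block and to its at most two neighbors in the new staircase.

For planarity, keep the graph drawn in the closed lower halfplane, touching the boundary line exactly at the staircase points, in their order. The points joined to $p$ are consecutive on this line. Place $p$ above the line and draw its edges as segments. Then bend the line so that it passes through $p$ and above the block and the new edges. Straightening it by a homeomorphism restores the invariant.

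For connectivity, suppose that $x$ is covered by $p$ and by an earlier point. By induction, it suffices to show that $p$ is joined to an earlier point covering $x$. All earlier points have height at least $p_3>x_3$, so only projections matter, and some point $q$ of the old staircase covers $x$. If $q$ is in the block, we are done. Otherwise, by symmetry, let $q$ be to the left of $p$. The left neighbor $q'$ of $p$ has $q'_1\ge q_1>x_1$ and $q'_2>p_2>x_2$, so it covers $x$.
\end{proof}

We use the separator theorem of Lipton and Tarjan~\cite{LT}: the vertices of a planar graph with $m$ vertices can be partitioned into sets $X,S_1,S_2$ with $|X|\le\sqrt{8m}$ and $|S_1|,|S_2|\le2m/3$, such that no edge joins $S_1$ to $S_2$.

The procedure $\Best(F,Q,\ell)$ receives a set $F$ of points already chosen, a set $Q$ of available points, and a budget $\ell$. If $\ell=0$, it returns $\emptyset$. Otherwise it works as follows.
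\begin{enumerate}[label=(\arabic*)]
\item Try every $X\subseteq Q$ with $|X|\le\sqrt{8\ell}$, and all integers $0\le\ell_1,\ell_2\le2\ell/3$ with $|X|+\ell_1+\ell_2\le\ell$. Put $F':=F\cup X$.
\item Try every coloring of the corners of $F'$ with colors 1 and 2. Let $Q_i$ be the set of points of $Q$ that cover no corner of the color other than $i$.
\item Form the candidate $X\cup\Best(F',Q_1,\ell_1)\cup\Best(F',Q_2,\ell_2)$.
\item Among all candidates $A$, return one with the largest $\mu(F\cup A)$.
\end{enumerate}

\begin{lemma}\label{lem:best}
$\Best(F,Q,\ell)$ returns a set $A$ that maximizes $\mu(F\cup A)$ subject to $A\subseteq Q$ and $|A|\le\ell$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. Every candidate is feasible, so we only have to exhibit an optimal one.

First, for any choices in steps (1) and (2), and any $A_1\subseteq Q_1$ and $A_2\subseteq Q_2$, we have
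\begin{equation}\label{eq:add}
\mu(F'\cup A_1\cup A_2)=\mu(F'\cup A_1)+\mu(F'\cup A_2)-\mu(F').
\end{equation}
Indeed, a point outside $\unio(F')$ dominates a corner. If both $A_1$ and $A_2$ covered the point, both would cover this corner, which could then have neither color.

Now let $S$ be an inclusion-minimal optimal solution, so that none of its points dominates another. Apply the separator theorem to the graph of Lemma~\ref{lem:support} to partition $S$ into $X,S_1,S_2$. Step (1) tries this $X$ with $\ell_i=|S_i|$. Consider a corner of $F'=F\cup X$. The points of $S$ covering it avoid $X$ and induce a connected subgraph, so they all lie in $S_1$ or all lie in $S_2$. Give the corner color 1 if $S_1$ covers it, and color 2 otherwise. For this coloring, $S_i\subseteq Q_i$. By induction, the recursive calls return sets $A_i$ with $\mu(F'\cup A_i)\ge\mu(F'\cup S_i)$. Applying~\eqref{eq:add} to $A_1,A_2$ and to $S_1,S_2$ yields $\mu(F'\cup A_1\cup A_2)\ge\mu(F\cup S)$.
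\end{proof}

\begin{theorem}\label{thm:exact}
For $d=3$, \volsel\ has an algorithm using $n^{O(\sqrt k)}$ time and polynomial space.
\end{theorem}
\begin{proof}
Call $\Best(\emptyset,P,k)$, which is correct by Lemma~\ref{lem:best}. At recursion depth $i$ the budget is at most $k_i:=(2/3)^ik$. Hence there are $O(\log k)$ levels, and every set $F'$ has size at most $\sum_i\sqrt{8k_i}=O(\sqrt k)$. By Lemma~\ref{lem:corners}, a call at depth $i$ makes at most $(n+1)^{\sqrt{8k_i}}\cdot2^{O(\sqrt k)}$ recursive calls. The second factor accounts for the colorings and for $\ell_1,\ell_2$. Multiplying over the levels bounds the total number of calls by
\[
(n+1)^{O(\sqrt k)}\cdot2^{O(\sqrt k\log k)}=n^{O(\sqrt k)},
\]
since $k\le n$. Each call adds polynomial overhead, and only the current branch of the recursion is stored.
\end{proof}

\section{Efficient Polynomial-Time Approximation Scheme}
\label{sec:ptas}

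For $d=1$ the largest point is optimal, so we assume $d\ge2$.

\begin{theorem}\label{thm:ptas}
Let $P\subset\RR^d_{>0}$ have $n$ points, and let $0\le k\le n$ and $0<\eps\le1/2$. In time
\[
O\big(n\,\eps^{-2}(\log n+k)+n\,2^{O(\eps^{-2d})}\big)
\]
we can find a set $S\subseteq P$ with $|S|\le k$ and a number $W$ such that
\[
(1-\eps)\,\HSS(P,k)\le W\le\mu(S)\le\HSS(P,k).
\]
\end{theorem}

This is within the bound $O(n\,\eps^{-d}(\log n+k+2^{O(\eps^{-2}\log1/\eps)^d}))$ of~\cite{BCE}.

Put $\delta:=\eps/(3d)$, $\beta:=1+\delta$, and $L:=\lceil\delta^{-2}\rceil$. For an offset $s\in[L]$, the \DEF{cuts} are the numbers $\beta^j$ with $j\in\ZZ$ and $j\equiv s\pmod L$. The \DEF{cells} are the products of $d$ intervals $(\beta^j,\beta^{j+L}]$ between consecutive cuts. They partition $\RR^d_{>0}$. We replace $\mu$ by the following sum over the cells $C$:
\[
\mu_s(S):=\sum_C\vol\big(C\cap\unio(S\cap C)\big).
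\]
The cells are disjoint, so $\mu_s(S)\le\mu(S)$. The algorithm maximizes $\mu_s$ exactly on a rounded copy of $P$.
\begin{enumerate}[label=(\arabic*)]
\item Round every coordinate down to an integer power of $\beta$. Call the resulting set $\tilde P$, and remember one original for each of its points.
\item For each $s\in[L]$, group $\tilde P$ by cells. Let $C_1,\dots,C_m$ be the occupied cells. Each contains at most $L^d$ points.
\begin{enumerate}[label=(\alph*)]
\item By trying all subsets, find for $0\le\kappa\le|\tilde P\cap C_i|$ the largest volume $h_i(\kappa)$ that $\kappa$ points of $\tilde P\cap C_i$ cover inside $C_i$.
\item Maximize $\sum_ih_i(k_i)$ subject to $\sum_ik_i\le k$. For this, set $T[0,k']=0$ for $0\le k'\le k$ and compute
\[
T[i,k']=\max_{0\le\kappa\le\min\{k',|\tilde P\cap C_i|\}}\big(h_i(\kappa)+T[i-1,k'-\kappa]\big).
\]
Put $W_s:=T[m,k]$, and trace back a set attaining this value.
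\end{enumerate}
\item Return $W:=\max_sW_s$ and the set $S$ of originals of the points attaining it.
\end{enumerate}

\subsection{Running Time}

There are $L=O(\eps^{-2})$ offsets. Rounding and grouping take $O(n\log n)$ time by sorting. The powers of $\beta$ divide a cell into $L^d$ smaller boxes, each of which is either covered or missed, up to its boundary. So one subset is evaluated in time $L^{O(d)}$, and step (2a) takes time $n\,2^{O(L^d)}$ over all cells. Step (2b) takes time $O(\sum_i|\tilde P\cap C_i|\,(k+1))=O(n(k+1))$. Summing over the offsets gives the stated bound.

\subsection{Correctness}

\begin{lemma}[Averaging over offsets]\label{lem:avg}
Every $A\subseteq\tilde P$ satisfies $\frac1L\sum_{s\in[L]}\mu_s(A)\ge(1-d\delta)\,\mu(A)$.
\end{lemma}
\begin{proof}
Order $A$ arbitrarily, and let $R_p$ be the part of $\bbox(p)$ not covered by the points before $p$. The sets $R_p$ partition $\unio(A)$.

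Fix $p$ and a coordinate $i$, and let $g_i$ be the largest cut strictly below $p_i$. A point $x\in R_p$ stays in $R_p$ when $x_i$ is increased within $[0,p_i)$. So the cross-sections of $R_p$ grow with $x_i$ on this interval, and therefore
\[
\vol\big(R_p\cap\{x_i\le g_i\}\big)\le\frac{g_i}{p_i}\,\vol(R_p).
\]
As $s$ ranges over $[L]$, the ratio $g_i/p_i$ takes each of the values $\beta^{-1},\dots,\beta^{-L}$ once. Its average is at most $1/(L\delta)\le\delta$. Hence, on average, at least a $1-d\delta$ fraction of $R_p$ satisfies $x_i>g_i$ for all $i$. This part lies in the cell of $p$ and is covered by $p$, so $\mu_s(A)$ counts it. Summing over $p$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take an optimal solution for $P$, and let $A\subseteq\tilde P$ be its rounded version. The rounded copy of $p$ dominates $p/\beta$, so
\[
\mu(A)\ge\beta^{-d}\,\HSS(P,k)\ge(1-d\delta)\,\HSS(P,k).
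\]
Since $W_s$ is the maximum of $\mu_s$ over subsets of $\tilde P$ of size at most $k$, Lemma~\ref{lem:avg} gives
\[
W\ge(1-d\delta)^2\,\HSS(P,k)\ge(1-2\eps/3)\,\HSS(P,k).
\]
Finally, $W\le\mu(S)$, because $\mu_s\le\mu$ and every original dominates its rounded copy.
\end{proof}

\subsection{Improved Algorithm}

Following a suggestion of Chan, the term $nk$ is removed in~\cite{BCE} by calling an approximation scheme for multiple-choice knapsack. The classical greedy rule for that problem~\cite{SZ} is already enough.

If $k\le L^d/\delta$, the cost of step (2b) is absorbed by the bound for step (2a). Otherwise, take the least concave majorant of each $h_i$. Go through the maximal linear pieces of all these majorants by non-increasing slope, and stop just before their total width would exceed $k$. Let $k_i$ be the total width taken from cell $C_i$. This is a breakpoint of the majorant, so the majorant equals $h_i$ there.

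Regard a piece of width $w$ as $w$ increments, each equal to its slope. The optimum $W_s$ is at most the sum of the $k$ largest increments, or of all increments if there are fewer. Each piece has width at most $L^d$, so the greedy rule collects either all increments or at least the $k-L^d$ largest. It thus loses at most a factor $1-\delta$, and $(1-2\eps/3)(1-\delta)\ge1-\eps$. There are at most $n$ pieces to sort, so the total running time becomes
\[
O\big(\eps^{-2}\,n\log n+n\,2^{O(\eps^{-2d})}\big).
\]

\section{Conclusions}

We have reproved the three theorems of Bringmann, Cabello, and Emmerich by shorter arguments. In 3 dimensions, Theorem~\ref{thm:exact} and Corollary~\ref{cor:eth} determine the exponent of the running time up to a constant factor, assuming ETH. The corresponding question for $d\ge4$, raised in~\cite{BCE}, is not settled by our arguments. Neither is the best dependence on $\eps$ in an approximation scheme.

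\begin{thebibliography}{99}\small

\bibitem{BCM} S.~Bhore, T.~M. Chan, and P.~Manurangsi. Approximation algorithms for geometric maximum coverage. arXiv:2607.29160, 2026.

\bibitem{BCE} K.~Bringmann, S.~Cabello, and M.~T.~M. Emmerich. Maximum volume subset selection for anchored boxes. In \emph{Proc.\ SoCG}, 22:1--22:15, 2017. Full version: arXiv:1803.00849.

\bibitem{BFK} K.~Bringmann, T.~Friedrich, and P.~Klitzke. Two-dimensional subset selection for hypervolume and epsilon-indicator. In \emph{Proc.\ GECCO}, 2014.

\bibitem{CDRS} S.~Chaplick, M.~De, A.~Ravsky, and J.~Spoerhase. Approximation schemes for geometric coverage problems. In \emph{Proc.\ ESA}, 2018. arXiv:1607.06665.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J.\ Comput.\ Syst.\ Sci.}, 72:1346--1367, 2006.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

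\bibitem{DK} K.~D\"achert and K.~Klamroth. A linear bound on the number of scalarizations needed to solve discrete tricriteria optimization problems. \emph{J.\ Global Optim.}, 61:643--676, 2015.

\bibitem{E26} M.~T.~M. Emmerich. Three-objective integral R2 subset selection: NP-hardness and submodular approximation. arXiv:2606.26591, 2026.

\bibitem{EPD} M.~T.~M. Emmerich, K.~Pereverdieva, and A.~H. Deutz. Maximum Solow--Polasky diversity subset selection is NP-hard even in the Euclidean plane. arXiv:2604.19484, 2026.

\bibitem{GFP} A.~P. Guerreiro, C.~M. Fonseca, and L.~Paquete. The hypervolume indicator: Problems and algorithms. arXiv:2005.00515, 2020.

\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J.\ ACM}, 32:130--136, 1985.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum, 1972.

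\bibitem{KFP} T.~Kuhn, C.~M. Fonseca, L.~Paquete, S.~Ruzika, M.~M. Duarte, and J.~R. Figueira. Hypervolume subset selection in two dimensions: Formulations and algorithms. \emph{Evol.\ Comput.}, 24:411--425, 2016.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J.\ Appl.\ Math.}, 36:177--189, 1979.

\bibitem{MP} D.~Marx and M.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{Proc.\ ESA}, 2015. arXiv:1504.05476.

\bibitem{MS} D.~Marx and A.~Sidiropoulos. The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. In \emph{Proc.\ SoCG}, 2014.

\bibitem{Sch} W.~Schnyder. Planar graphs and poset dimension. \emph{Order}, 5:323--343, 1989.

\bibitem{SZ} P.~Sinha and A.~A. Zoltners. The multiple-choice knapsack problem. \emph{Oper.\ Res.}, 27:503--515, 1979.

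\end{thebibliography}

\end{document}
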